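\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\kk}{{\mathfrak k}}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A short proof of amenability for finite energy\\ path and loop groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .4cm
\hrule
\vskip .4cm

{\footnotesize\bf Abstract}

\begin{quote}
{\footnotesize
\noindent
We give a short proof of Pestov's theorem that the groups of $H^1$ paths and loops in a compact Lie group, free or based, are amenable. One Gaussian computation shows that the law of a random path whose logarithmic derivative is an Ornstein--Uhlenbeck process is almost invariant in total variation. The same argument yields a mean on all bounded Borel functions that is bi-invariant under paths, or loops, of class $H^2$, which answers a question of Pestov.}
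\end{quote}
\vskip .4cm
\hrule
\vskip 1cm

\section{Introduction}

A topological group is called {\em amenable} if each nonempty compact Hausdorff space on which it acts continuously carries an invariant regular Borel probability measure. Motivated by gauge theory, Carey and Grundling \cite{CG} asked whether groups of maps from a compact manifold to $SU(n)$ are amenable in their natural topologies.

For continuous paths and loops, a positive answer follows from the work of Malliavin and Malliavin \cite{MM} on the Wiener measure; see \cite{P20}, Sect.~2. For paths and loops of finite energy, Pestov first established a related property, skew-amenability \cite{P20}, and then the following result. We write $\I=[0,1]$.

\begin{theorem}[Pestov \cite{P23}]
For every compact Lie group $K$, the path group $H^1(\I,K)$, the loop group $H^1(\s^1,K)$, and their based subgroups $H^1_0(\I,K)$ and $H^1_0(\s^1,K)$ are amenable in the $H^1$-topology.
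\label{th:main}
\end{theorem}

The proof in \cite{P23}, which is the only one we know of, uses uniform measures on large balls of step functions with values in the Lie algebra. They are shown to be almost invariant, in the mass transportation distance, under right translations, which are nonlinear in these coordinates. This takes an approximation of product integrals, two Jacobian computations, concentration of measure, and a comparison of volumes. Loops are then reached through a separate theorem on co-compact normal subgroups, based on induced actions and disintegration of measures.

The aim of this note is to replace all of these steps by one computation with a quadratic form. It turns out to be easier to prove a stronger statement. For any of the four groups $G$ above, let $G^{(2)}$ be the dense subgroup formed by those elements that are of class $H^2$ on $\I$.

\begin{theorem}
Each of the four groups $G$ carries a sequence of Borel probability measures $\mu_n$ such that, in the total variation norm,
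\[\norm{g\mu_n-\mu_n}\to 0\quad\mbox{for every }g\in G^{(2)}.\]
\label{th:tv}
\end{theorem}

Total variation does not refer to any uniform structure on $G$. So we are free to work with left translations, which act on logarithmic derivatives by {\em affine} maps, and we can turn paths into loops by a map that is merely Borel. We also get a positive answer to a question posed in the introduction of \cite{P23}.

\begin{corollary}
Each of the four groups $G$ admits a mean on the bounded Borel functions that is invariant under left and right translations by $G^{(2)}$.
\label{c:bi}
\end{corollary}

In particular, these groups are Malliavin--Malliavin amenable in the sense of Pestov and Schneider \cite{PS}.

Several of the ideas below are borrowed. The plan of making the law of a diffusion almost invariant under a dense subgroup of smoother paths is that of \cite{MM}, whose measures, however, give no mass to $H^1$. The affine action is familiar from the energy representation \cite{AHKMT}, and its rotation and translation parts are estimated separately in \cite{P20}, for measures on step functions. Putting a Gaussian measure on a derivative in order to obtain a quasi-invariant measure on $C^1$ maps is Shavgulidze's device for diffeomorphism groups \cite{S}. That a slowly varying rotation costs little relative entropy is the principle behind theorems of Mermin--Wagner type \cite{FP}. Finally, the passage to loops is the classical transversal argument for subgroups of amenable groups. What we add is the choice of the Ornstein--Uhlenbeck measure, for which these ideas fit together, and the estimate in Lemma \ref{l:main}.

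Section \ref{s:prelim} fixes notation and recalls some textbook facts. The estimate is proved in Section \ref{s:asym}, and is applied to paths in Section \ref{s:path} and to loops in Section \ref{s:loop}. No result from the works mentioned above is used in the proofs.

\section{Preliminaries}
\label{s:prelim}

Realize $K$, which need not be connected, as a closed subgroup of an orthogonal group $O(m)$, with Lie algebra $\kk$. We write $\abs{\cdot}$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix or operator, and $\norm{\cdot}_2$ for the $L^2$ norm on $\I$. The operators $\Ad_k v=kvk^{-1}$, $k\in K$, are orthogonal on $\kk$.

The topological group $H^1(\I,K)$ consists of the $K$-valued elements of the Sobolev space $H^1(\I,M_m(\R))$, multiplied pointwise. Its subgroups $H^1_0(\I,K)$ and $H^1(\s^1,K)$ are given by the conditions $x(0)=e$ and $x(0)=x(1)$ respectively, and $H^1_0(\s^1,K)$ is their intersection.

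Here is the usual reason why $G^{(2)}$ is dense in $G$. Given $x\in G$, approximate $x'$ in $L^2$ by smooth functions having the same integral. Integrating, we get smooth matrix-valued paths $y_j$ that have the same endpoints as $x$ and converge to $x$ in $H^1$, hence uniformly. If $\pi$ is a smooth retraction of a neighbourhood of $K$ onto $K$, then for large $j$ the smooth paths $\pi\circ y_j$ belong to $G$, and they converge to $x$ in $H^1$ by the chain rule.

For $c\in K$ and $f\in C(\I,\kk)$, let $\Pi(c,f)$ be the solution of the linear differential equation
\[x'=fx,\qquad x(0)=c.\]
This is the $C^1$ path in $K$ that starts at $c$ and has logarithmic derivative $x'x^{-1}=f$. The map $\Pi$ is continuous from $K\times C(\I,\kk)$ to $C^1(\I,K)$, and so to $H^1(\I,K)$. For a $C^1$ path $g$ in $K$, the product rule gives
\begin{equation}
g\cdot\Pi(c,f)=\Pi\left(g(0)c,\ \Ad_gf+g'g^{-1}\right).
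\label{eq:affine}
\end{equation}

The total variation distance between two probability measures is
\[\norm{\mu-\nu}=2\sup_A\abs{\mu(A)-\nu(A)},\]
where it is enough to let $A$ run over an algebra of sets generating the $\sigma$-algebra. This distance does not increase when both measures are pushed forward by a measurable map, or multiplied by the same probability measure. If $\mu$ and $\nu$ have positive densities $q$ and $p$ on a Euclidean space, then Pinsker's inequality (\cite{T}, Lemma 2.5) states that
\begin{equation}
\norm{\mu-\nu}^2\leq 2\int q\log\frac qp.
\label{eq:pinsker}
\end{equation}

\section{Asymptotically invariant Gaussian measures}
\label{s:asym}

Let $B$ be the standard Brownian motion in a finite-dimensional Euclidean space $V$. For $n\geq 1$, denote by $\gamma_n$ the law on $C(\I,V)$ of the stationary Ornstein--Uhlenbeck process
\[\xi(t)=ne^{-nt}B(e^{2nt}),\qquad t\in\I.\]
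Each $\xi(t)$ is a centred Gaussian vector with covariance $n^2\,\mathrm{Id}$.

\begin{lemma}
Let $R\colon\I\to O(V)$ and $b\colon\I\to V$ be of class $H^1$, and let $T$ act on $C(\I,V)$ by $(Tf)(t)=R(t)f(t)+b(t)$. Then
\[\norm{T_\ast\gamma_n-\gamma_n}^2\leq
\frac{\norm{R'}_2^2}{2n}+\frac{\abs{b(0)}^2}{n^2}+\frac{\norm{b'+nb}_2^2}{2n^3}.\]
In particular, $\norm{T_\ast\gamma_n-\gamma_n}\to0$ as $n\to\infty$.
\label{l:main}
\end{lemma}

\begin{proof}
The Borel sets determined by finitely many rational times form an algebra generating the Borel $\sigma$-algebra of $C(\I,V)$. It therefore suffices to prove the bound, for every $N$, for the joint laws of the values at the times $t_i=i/N$, $0\leq i\leq N$. From now on we restrict all functions to these times and write $\xi_i,R_i,b_i$ for their values. Then $T$ becomes an isometry of $V^{N+1}$.

Put $\rho=e^{-n/N}$. For $1\leq i\leq N$, the vector
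\[\eta_i=\xi_i-\rho\xi_{i-1}=ne^{-nt_i}\left(B(e^{2nt_i})-B(e^{2nt_{i-1}})\right)\]
is centred Gaussian with covariance $n^2(1-\rho^2)\,\mathrm{Id}$, and is independent of $\xi_0,\ldots,\xi_{i-1}$. So the density $p$ of $\xi$ on $V^{N+1}$ is proportional to $e^{-Q/2}$, where
\[Q(v)=\frac{\abs{v_0}^2}{n^2}+\sum_{i=1}^N\frac{\abs{v_i-\rho v_{i-1}}^2}{n^2(1-\rho^2)}.\]
Since $T$ is an isometry, $T\xi$ has density $p\circ T^{-1}$. By Eq.~(\ref{eq:pinsker}), the squared distance between the laws of $T\xi$ and $\xi$ is at most
\begin{equation}
2\,\E\log\frac{p(\xi)}{p(T\xi)}=\E\left[Q(R\xi+b)-Q(\xi)\right]=\E\left[Q(R\xi)-Q(\xi)\right]+Q(b).
\label{eq:split}
\end{equation}
The cross term has vanished because $\xi$ is centred.

To compute the first term on the right, note that $\abs{R_0\xi_0}=\abs{\xi_0}$ and
\[R_i\xi_i-\rho R_{i-1}\xi_{i-1}=R_i\eta_i+\rho(R_i-R_{i-1})\xi_{i-1}.\]
The last two summands are independent and centred, with mean squares $\E\abs{\eta_i}^2$ and $\rho^2n^2\abs{R_i-R_{i-1}}^2$. Hence
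\begin{equation}
\E\left[Q(R\xi)-Q(\xi)\right]=\frac{\rho^2}{1-\rho^2}\sum_{i=1}^N\abs{R_i-R_{i-1}}^2
\leq\frac{N}{2n}\cdot\frac{\norm{R'}_2^2}{N},
\label{eq:rot}
\end{equation}
where we used $\rho^{-2}-1\geq 2n/N$ and the Cauchy--Schwarz inequality.

For the second term, the Cauchy--Schwarz inequality gives
\[\abs{b_i-\rho b_{i-1}}^2=\left\vert\int_{t_{i-1}}^{t_i}e^{-n(t_i-t)}(b'+nb)\,dt\right\vert^2
\leq\frac{1-\rho^2}{2n}\int_{t_{i-1}}^{t_i}\abs{b'+nb}^2dt,\]
and so
\begin{equation}
Q(b)\leq\frac{\abs{b(0)}^2}{n^2}+\frac{\norm{b'+nb}_2^2}{2n^3}.
\label{eq:trans}
\end{equation}
Substituting Eqs.~(\ref{eq:rot}) and (\ref{eq:trans}) into Eq.~(\ref{eq:split}) finishes the proof.
\end{proof}

\begin{remark}
The parameter $n$ plays two roles. The correlation time of $\xi$ is $1/n$, which makes the cost (\ref{eq:rot}) of a rotation small whatever the amplitude of $\xi$ may be. The amplitude can then be taken large, here equal to $n$, to make the cost (\ref{eq:trans}) of a translation small as well.
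\end{remark}

\section{Amenability of the groups of paths}
\label{s:path}

\begin{proof}[Proof of Theorem \ref{th:tv} for paths]
Take $V=\kk$. Let $\lambda$ be the Haar probability measure on $K$ if $G=H^1(\I,K)$, and the point mass at $e$ if $G=H^1_0(\I,K)$. Define a Borel probability measure on $G$ by
\[\mu_n=\Pi_\ast(\lambda\otimes\gamma_n).\]
Let $g\in G^{(2)}$. Then $R=\Ad_g$ and $b=g'g^{-1}$ are of class $H^1$, and left translation by $g(0)$ preserves $\lambda$. By Eq.~(\ref{eq:affine}) we have $g\mu_n=\Pi_\ast(\lambda\otimes T_\ast\gamma_n)$, with $T$ as in Lemma \ref{l:main}. Therefore
\[\norm{g\mu_n-\mu_n}\leq\norm{T_\ast\gamma_n-\gamma_n}\to0.\qedhere\]
\end{proof}

Theorem \ref{th:main} for the two path groups now follows by the standard averaging argument.

\begin{lemma}
Let $G$ be a topological group with Borel probability measures $\mu_n$ such that $\norm{g\mu_n-\mu_n}\to0$ for all $g$ in a dense subset $D$. Then $G$ is amenable.
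\label{l:avg}
\end{lemma}

\begin{proof}
Let $G$ act continuously on a compact Hausdorff space $X$, and let $z\in X$. The states $\phi_n(F)=\int_GF(xz)\,d\mu_n(x)$ on $C(X)$ have a weak$^\ast$ cluster point $\phi$. For $g\in D$,
\[\abs{\phi_n(F\circ g)-\phi_n(F)}\leq\norm{F}_\infty\norm{g\mu_n-\mu_n}\to0,\]
so $\phi(F\circ g)=\phi(F)$. As $X$ is compact, the map $g\mapsto F\circ g$ is continuous in the supremum norm, and the equality extends to all $g\in G$. Thus the regular Borel probability measure representing $\phi$ is invariant.
\end{proof}

\section{Amenability of the groups of loops}
\label{s:loop}

The exponential map sends a sufficiently large closed ball of $\kk$ onto the identity component $K^\circ$ of $K$. Every continuous surjection between compact metric spaces has a Borel right inverse, so there is a Borel map $\ell\colon K^\circ\to\kk$ with $\exp\ell(k)=k$.

\begin{proof}[Proof of Theorem \ref{th:tv} for loops]
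For any path $x$, the element $x(1)^{-1}x(0)$ lies in $K^\circ$. Close the path up by setting
\[L(x)(t)=x(t)\exp\left(t\,\ell\big(x(1)^{-1}x(0)\big)\right).\]
Both endpoints of $L(x)$ equal $x(0)$. So $L$ is a Borel map from $H^1(\I,K)$ to $H^1(\s^1,K)$ taking based paths to based loops. If $g$ is a loop, then replacing $x$ by $gx$ does not change $x(1)^{-1}x(0)$, whence $L(gx)=gL(x)$.

Let $G$ be the free or the based loop group, and let $\mu_n$ be the measures constructed above on the corresponding path group. The measures $L_\ast\mu_n$ on $G$ satisfy, for every $g\in G^{(2)}$,
\[\norm{gL_\ast\mu_n-L_\ast\mu_n}=\norm{L_\ast(g\mu_n)-L_\ast\mu_n}\leq\norm{g\mu_n-\mu_n}\to0.\qedhere\]
\end{proof}

By Lemma \ref{l:avg}, both loop groups are amenable. This completes the proof of Theorem \ref{th:main}.

\begin{proof}[Proof of Corollary \ref{c:bi}]
Take $\mu_n$ as in Theorem \ref{th:tv}, and let $\nu_n$ be the law of $xy^{-1}$, where $x$ and $y$ are independent with law $\mu_n$. For $g,h\in G^{(2)}$ we have $gxy^{-1}h^{-1}=(gx)(hy)^{-1}$, and so
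\[\norm{g\nu_nh^{-1}-\nu_n}\leq\norm{g\mu_n-\mu_n}+\norm{h\mu_n-\mu_n}\to0.\]
The limit of $\int F\,d\nu_n$ along a non-principal ultrafilter is the required mean.
\end{proof}

\begin{remark}
The maps $\Pi$ and $L$ are also Borel for the $C^1$-topology, so the same proof shows that $C^1(\I,K)$ is amenable in that topology. To treat $C^1(\s^1,K)$, remove the corner of $y=L(x)$ by multiplying $y(t)$ on the right by $\exp\left(\frac12t(1-t)v\right)$, where $v=y(0)^{-1}(y'(1)-y'(0))$. The vector $v$ does not change when $y$ is multiplied on the left by a smooth loop. Since smooth loops are dense, Lemma \ref{l:avg} shows that $C^1(\s^1,K)$ is amenable too.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AHKMT}
S. Albeverio, R. H\o egh-Krohn, J. Marion, D. Testard and B. Torr\'esani,
{\em Noncommutative Distributions: Unitary Representation of Gauge Groups and Algebras,} Marcel Dekker, New York, 1993.

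\bibitem{CG}
A. Carey and H. Grundling,
{\em On the problem of the amenability of the gauge group,} Lett. Math. Phys. {\bf 68} (2004), 113--120.

\bibitem{FP}
J. Fr\"ohlich and C. Pfister,
{\em On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems,} Comm. Math. Phys. {\bf 81} (1981), 277--298.

\bibitem{MM}
M.-P. Malliavin and P. Malliavin,
{\em Integration on loop group III. Asymptotic Peter--Weyl orthogonality,} J. Funct. Anal. {\bf 108} (1992), 13--46.

\bibitem{P20}
V. Pestov,
{\em An amenability-like property of finite energy path and loop groups,} C. R. Math. Acad. Sci. Paris {\bf 358} (2020), 1139--1155; arXiv:2008.00344.

\bibitem{P23}
V.G. Pestov,
{\em Amenability of finite energy path and loop groups,} Groups Geom. Dyn. {\bf 20} (2026), 749--769; arXiv:2307.00403.

\bibitem{PS}
V.G. Pestov and F.M. Schneider,
{\em On invariant means and pre-syndetic subgroups,} arXiv:2301.07828.

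\bibitem{S}
E.T. Shavgulidze,
{\em Some properties of quasi-invariant measures on groups of diffeomorphisms of the circle,} Russ. J. Math. Phys. {\bf 7} (2000), 464--472.

\bibitem{T}
A.B. Tsybakov,
{\em Introduction to Nonparametric Estimation,} Springer, New York, 2009.

\end{thebibliography}

\end{document}
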